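\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\begin{center}
{\LARGE\bf Albanese maps and Hodge symmetry\\[2mm]
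on hypercomplex manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
Let $M$ be a compact hypercomplex manifold of real dimension $4n$, with no
metric assumptions. We show that for all but countably many induced complex
structures the Albanese map of $M$ is a smooth fibration over one and the
same hyperk\"ahler torus. We also show that $M$ carries at least
$4b_1-6h^{0,1}$ independent parallel 1-forms. If $b_1=2h^{0,1}$ for a single
induced complex structure, the Obata holonomy lies in $SL(n,\H)$. If one
induced complex structure satisfies the $\ddb$-lemma and $b_1\geq 4n-4$,
then $M$ is hyperk\"ahler, and for $n\geq 3$ this bound is optimal. Finally,
the twistor space of $M$ never satisfies the $\ddb$-lemma.
\end{quote}

\tableofcontents

\section{Introduction}

A {\bf hypercomplex manifold} is a manifold $M$ with integrable complex
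structures $I,J,K$ such that $IJ=-JI=K$. In this paper $M$ is compact and
connected, of real dimension $4n$. Each unit imaginary quaternion $L$ is an
integrable complex structure on $M$, called {\bf induced}. There is exactly
one torsion-free connection $\nabla$ for which $I,J,K$ are parallel, the
{\bf Obata connection} (\cite{Obata}). The manifold is {\bf hyperk\"ahler}
when $\nabla$ preserves a Riemannian metric.

How much does the complex manifold $(M,I)$ know about $\nabla$? For $n=1$,
Boyer's classification (\cite{Boyer}) shows that $M$ is hyperk\"ahler as soon
as $b_1(M)$ is even. Verbitsky conjectured in \cite{V:Kahler} that the same
conclusion holds in all dimensions when $(M,I)$ is K\"ahler. Pipitone
Federico and Verbitsky (\cite{PV}) proved this for complex tori, using
twistor spaces, deformations in the large and flat affine geometry.

Here we replace the torus by an arbitrary compact hypercomplex manifold, and
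study its maps to tori. For a non-K\"ahler complex manifold with $c_1=0$,
the Albanese map can be very irregular. On a hypercomplex manifold this can
happen only for countably many induced complex structures.

\begin{theorem}\label{A}
There exist a hyperk\"ahler torus $T$ and a surjective submersion
$f:M\to T$, with connected fibers and $\H$-linear differential, such that
$f$ is the Albanese map of $(M,L)$ for all but countably many $L$.
\end{theorem}

\noindent{\bf Proof:} Theorem \ref{albanese}. $\blacksquare$

\medskip

Write $b_1=b_1(M)$ and $h^{0,1}=\dim H^1((M,I),\cO)$. Here $I$ may be any
induced complex structure. Every compact complex manifold satisfies
$b_1\leq 2h^{0,1}$. The manifolds for which equality holds were studied by
Popovici and Ugarte (\cite{PU}). They include all $\ddb$-manifolds, and in
complex dimension two they are the surfaces with even $b_1$.

\begin{theorem}\label{B}
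The space of $\nabla$-parallel real 1-forms on $M$ has dimension at least
$4b_1-6h^{0,1}$. If $b_1=2h^{0,1}$, then
\begin{description}
\item[(i)] $b_1$ is a multiple of $4$ not exceeding $4n$, and $f$ is the
Albanese map for every induced complex structure;
\item[(ii)] the holonomy group of $\nabla$ is contained in $SL(n,\H)$.
\end{description}
\end{theorem}

\noindent{\bf Proof:} Theorem \ref{count}, Corollary \ref{sGG} and
Theorem \ref{SL}. $\blacksquare$

\medskip

Conclusion (ii) was obtained in \cite{V:canonical} for HKT manifolds with
holomorphically trivial canonical bundle. Triviality of the canonical bundle
alone does not imply it (\cite{AT}). We assume neither of these two
properties.

Since $SL(1,\H)=Sp(1)$, Theorem \ref{B} contains the result of Boyer quoted
above. The case $b_1=4n$ contains the main theorem of \cite{PV}. In the next
case, $b_1=4n-4$, the $\ddb$-lemma still forces a hyperk\"ahler metric.
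Beyond it, this fails.

\begin{theorem}\label{C}
If $(M,I)$ satisfies the $\ddb$-lemma and $b_1\geq 4n-4$, then $(M,I,J,K)$
is hyperk\"ahler. For each $n\geq 3$ there is a non-hyperk\"ahler example
satisfying the $\ddb$-lemma with $b_1=4n-8$.
\end{theorem}

\noindent{\bf Proof:} Theorem \ref{HK} and Example \ref{sol}. $\blacksquare$

\medskip

The twistor space of $M$ is not K\"ahler, and not even of Fujiki class
$\mathcal C$ (\cite{Gorginyan,Pipitone}). Our last result strengthens this.

\begin{theorem}\label{D}
The twistor space of a compact hypercomplex manifold never satisfies the
$\ddb$-lemma.
\end{theorem}

\noindent{\bf Proof:} Corollary \ref{twistor}. $\blacksquare$

\medskip

The method is based on 1-forms, and this limits its reach. For simply
connected K\"ahler manifolds with $n\geq 2$ it gives $SL(n,\H)$ and not
$Sp(n)$, so this paper does not prove the conjecture of \cite{V:Kahler} in
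full. It also does not decide whether the smooth manifold $(S^1)^{4n}$ has a
non-flat hypercomplex structure. It shows only that such a structure would
have $h^{0,1}>2n$ for every induced complex structure.

\section{One-forms on a hypercomplex manifold}

\subsection{Forms with invariant differential}

\begin{definition}
A real or complex 2-form is {\bf invariant} if it has type $(1,1)$ for every
induced complex structure.
\end{definition}

The curvature of $\nabla$ is an invariant 2-form (see \cite[\S 2.1]{PV}).
For any quaternionic Hermitian metric, an invariant form is orthogonal to
the Hermitian forms $\omega_I,\omega_J,\omega_K$. For instance, $J$ is an
isometry which fixes invariant forms and changes the sign of $\omega_I$.

For a 1-form $a$ and $q\in\H$ we write $aq$ for $a\circ q$. Given
$\zeta=s+t\sqrt{-1}$, put $q=1+sJ+tK$ and $L_\zeta=qIq^{-1}$. Every induced
complex structure except $-I$ has this form. For $X\in T^{0,1}_IM$ we have
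$qX=X+\zeta JX$, hence
\begin{equation}\label{T01}
T^{0,1}_{L_\zeta}M=\{X+\zeta JX\;:\;X\in T^{0,1}_IM\}.
\end{equation}
If $b$ has type $(1,0)$ for $I$, then $b-\zeta\, bJ$ vanishes on this space,
so it has type $(1,0)$ for $L_\zeta$.

\begin{definition}
Denote by $\cE$ the space of real 1-forms $a$ such that $da$ is invariant.
Let $\cQ\subset\cE$ consist of the forms $a$ such that $aq\in\cE$ for all
$q\in\H$. Let $\cP$ be the space of parallel real 1-forms.
\end{definition}

The next lemma collects elementary facts. Parts (i) and (ii) belong to the
standard calculus of the quaternionic Dolbeault complex
(\cite{Salamon:quat}; see \cite{GLV} for its use in degree one). Part (iii)
is the algebraic identity which ends the proof in \cite{PV}.

\begin{lemma}\label{basic}
\begin{description}
\item[(i)] If $b\in\cE\otimes\C$ has type $(1,0)$ for some induced complex
structure, then $b\in\cQ\otimes\C$.
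\item[(ii)] The only exact form in $\cQ$ is zero.
\item[(iii)] A 1-form $a$ is parallel if and only if $aq$ is closed for all
$q\in\H$.
\end{description}
\end{lemma}

\noindent{\bf Proof of (i):}
We may assume that the complex structure is $I$. Since $L_\zeta$ is
integrable, $d(b-\zeta\,bJ)$ vanishes on $\Lambda^2T^{0,1}_{L_\zeta}M$. So
does $db$. Therefore $d(bJ)$ vanishes there for all $\zeta\neq0$. By
continuity it vanishes on $\Lambda^2T^{0,1}_LM$ for all $L$, that is, it is
invariant. It remains to note that $bI=\sqrt{-1}\,b$ and
$bK=\sqrt{-1}\,bJ$.

\medskip\noindent{\bf Proof of (ii):}
If $du\in\cQ$, then $\ddb u$ is invariant, hence orthogonal to $\omega_I$.
This is a second order elliptic equation for $u$ without zero order term.
By the maximum principle, $u$ is constant.

\medskip\noindent{\bf Proof of (iii):}
Parallel forms are closed because $\nabla$ has no torsion. Conversely, let
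all $aq$ be closed and put $S(X,Y)=(\nabla_Xa)(Y)$. Then $S$ is symmetric
and $S(X,LY)=S(LX,Y)$ for $L=I,J,K$. This gives
$S(X,KY)=S(IX,JY)=S(JIX,Y)=-S(X,KY)$, so $S=0$. $\blacksquare$

\subsection{Counting parallel forms}

Put $\cH=\cE/dC^\infty(M)$. This space contains $H^1(M,\R)$. By
Lemma \ref{basic} it also contains $\cQ$, and $\cP\subset\cQ\cap H^1(M,\R)$.

\begin{theorem}\label{count}
One has $b_1\leq\dim\cH\leq 2h^{0,1}$ and $\dim\cP\geq 4b_1-6h^{0,1}$.
In particular, $3h^{0,1}\geq 2(b_1-n)$.
\end{theorem}

\noindent{\bf Proof. Step 1:}
For $a\in\cE\otimes\C$ the form $a^{0,1}$ is $\bar\partial$-closed. This
defines a linear map
\[
e:\cH\otimes\C\longrightarrow H^{0,1}(M,I).
\]
If $a^{0,1}=\bar\partial u$, then $a-du$ has type $(1,0)$, and it lies in
$\cQ\otimes\C$ by Lemma \ref{basic} (i). Hence $\ker e$ is the $(1,0)$-part
of $\cQ\otimes\C$. It contains no non-zero real element, so $e$ is injective
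on $\cH$. Writing $N=\dim\cH$, we obtain
\[
N\leq 2h^{0,1},\qquad N-\tfrac12\dim\cQ\leq h^{0,1}.
\]

\step2
The closed forms in $\cQ$ make up a subspace $\mathcal C=\cQ\cap H^1(M,\R)$,
of codimension at most $N-b_1$ in $\cQ$. By Lemma \ref{basic} (iii),
$\cP=\mathcal C\cap\mathcal CI\cap\mathcal CJ\cap\mathcal CK$. Therefore
\[
\dim\cP\geq\dim\cQ-4(N-b_1)\geq 4b_1-2N-2h^{0,1}\geq 4b_1-6h^{0,1}.
\]
A parallel form is determined by its value at one point, so
$\dim\cP\leq 4n$. This gives the last inequality. $\blacksquare$

\begin{example}
The bound for $\dim\cP$ is attained on the following well-known
nilmanifolds, a special case of the twist construction of \cite{Swann}.
Take a circle bundle over $\H^{n-1}/\Z^{4n-4}$, $n\geq2$, whose curvature is
a non-zero constant invariant form, and multiply it by $(S^1)^3$. The
connection form and the three angle forms define a vertical quaternionic
coframe. The resulting structure is integrable because their differentials
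are invariant. Here $b_1=4n-1$. The Leray spectral sequence gives
$h^{0,1}\leq 2n$, so $h^{0,1}=2n$. Since $\dim\cP$ is a multiple of 4 not
exceeding $b_1$, it equals $4b_1-6h^{0,1}=4n-4$.
\end{example}

\section{The Albanese map}

\subsection{General induced complex structures}

Call a subspace of $\cQ$ {\bf rational} if it consists of closed forms and
its image in $H^1(M,\R)$ is spanned by rational classes. By
Lemma \ref{basic} (ii), such a subspace is determined by its image. Thus
there are only countably many rational subspaces.

Let $\cP_0$ be the sum of all rational subspaces preserved by $\H$. It is
rational, and $\cP_0\subset\cP$ by Lemma \ref{basic} (iii). The image
$\Gamma$ of $H_1(M,\Z)$ in $\cP_0^*\cong\H^m$ is a lattice. Integration
along paths defines a map
\[
f:M\longrightarrow T=\H^m/\Gamma .
\]
Linearly independent parallel forms are independent at each point.
Therefore $f$ is a submersion, and $df$ is $\H$-linear. The fibers are
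connected, because $f$ is onto on fundamental groups.

The following result is in the spirit of the theorems on subvarieties of a
general $(M,L)$, proved in \cite{SV} for HKT manifolds with holonomy in
$SL(n,\H)$. It requires no hypothesis on the metric or the holonomy.

\begin{theorem}\label{albanese}
For all but countably many induced complex structures $L$, every
holomorphic map from $(M,L)$ to a complex torus is the composition of $f$
and an affine holomorphic map. Its image is a torus of even complex
dimension.
\end{theorem}

\noindent{\bf Proof:}
A subspace preserved by two non-proportional induced complex structures is
preserved by $\H$. Hence a rational subspace which is not $\H$-invariant is
preserved by at most two of them. Exclude the countably many $L$ which
arise in this way.

Let $g:(M,L)\to A$ be a holomorphic map to a torus. Let $W$ be the space of
pullbacks of translation invariant real 1-forms on $A$. Its elements are
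closed, and $WL=W$. For $a\in W$, the form $a-\sqrt{-1}\,aL$ is closed and
of type $(1,0)$, so $a\in\cQ$ by Lemma \ref{basic} (i). The image of $W$ in
cohomology is $g^*H^1(A,\R)$. Thus $W$ is rational.

By the choice of $L$, the space $W$ is $\H$-invariant, hence
$W\subset\cP_0$. This means that $dg$ is the composition of $df$ and a
constant complex linear map. Since the fibers of $f$ are connected, $g$
factors as stated. The real dimension of its image is $\dim W$, which is
divisible by 4. $\blacksquare$

\begin{remark}
In particular, a general $(M,L)$ has no non-constant holomorphic map to a
curve of positive genus, and its Albanese map is never generically finite
unless $M$ is a hyperk\"ahler torus.
\end{remark}

\begin{corollary}\label{sGG}
Assume that $b_1=2h^{0,1}$. Then $\cP_0=\cP=H^1(M,\R)=\cH$. In particular,
$b_1=4m\leq 4n$, and $f$ is the Albanese map of $(M,L)$ for every $L$. If
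$b_1=4n$, then $M=T$ is a hyperk\"ahler torus.
\end{corollary}

\noindent{\bf Proof:}
Theorem \ref{count} gives $\dim\cH=b_1\leq\dim\cP$, so
$\cP=H^1(M,\R)=\cH$. This space is rational and $\H$-invariant. Now the
space $W$ of the previous proof lies in $\cQ=\cP_0$ for every $L$. When
$m=n$, the map $f$ is a covering with connected fibers. $\blacksquare$

\subsection{Periods of the fibers}

The bundle $\cF=\ker df$ is preserved by $\H$ and by $\nabla$, and the
quotient $TM/\cF$ is trivialized by parallel sections. Let $r=n-m$ be the
quaternionic rank of $\cF$. The fibers of $f$ are totally geodesic
hypercomplex submanifolds.

Pull $f$ back to the universal cover of $T$. We obtain a fibration
$\hat M\to\H^m$ with fibers $F_x$, and we identify the cohomology of all
$F_x$ with that of one fiber $F$. The next statement is an analogue of the
Duistermaat--Heckman theorem.

\begin{proposition}\label{periods}
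Let $\phi$ be a parallel section of $\Lambda^{2r,0}_I\cF^*$ over $\hat M$.
Then
\[
x\longmapsto[\phi|_{F_x}]\in H^{2r}(F,\C)
\]
is an $I$-holomorphic polynomial function on $\H^m$.
\end{proposition}

\noindent{\bf Proof. Step 1:}
Apply the top exterior power of the parallel map $b\mapsto b-\zeta\,bJ$ to
$\phi$. This gives parallel sections $\phi_\zeta$ of
$\Lambda^{2r,0}_{L_\zeta}\cF^*$. They depend polynomially on $\zeta$, with
degree at most $2r$, and $\phi_0=\phi$. Their restrictions to the fibers
are parallel, hence closed.

Let $\Psi_\zeta$ be a non-zero constant form on $\H^m$ of type $(2m,0)$ for
$L_\zeta$. Extend $\phi_\zeta$ to a form on $\hat M$ of type $(2r,0)$ for
$L_\zeta$. The product $f^*\Psi_\zeta\wedge\phi_\zeta$ does not depend on
the extension. It is parallel, and therefore closed.

Choose a smooth trivialization $\hat M\cong\H^m\times F$ and a $2r$-cycle
$\Sigma$ in $F$. Integrating along $\Sigma$, we find that
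$p(x,\zeta)\Psi_\zeta$ is closed, where
\[
p(x,\zeta)=\int_{\{x\}\times\Sigma}\phi_\zeta=\sum_{j=0}^{2r}p_j(x)\zeta^j .
\]
In other words, $p(\cdot,\zeta)$ is holomorphic for $L_\zeta$.

\step2
By \eqref{T01}, we have $(X+\zeta JX)p=0$ for every constant vector field
$X$ of type $(0,1)$ for $I$. Comparing powers of $\zeta$ gives
\[
Xp_0=0,\qquad (JX)p_j=-Xp_{j+1},
\]
where $p_{2r+1}=0$. Constant vector fields commute, so
\[
(JX_1)\cdots(JX_{2r+1})\,p_0=-X_1\cdots X_{2r+1}\,p_{2r+1}=0 .
\]
The fields $JX$ span $T^{1,0}_I$. Thus $p_0$ is a holomorphic polynomial.
$\blacksquare$

\subsection{The Obata holonomy}

Recall that $SL(n,\H)\subset GL(n,\H)$ is the subgroup which preserves a
real volume form. It also preserves the $(2n,0)$-forms, because the complex
determinant of a quaternionic matrix is a positive real number.

\begin{theorem}\label{SL}
If $b_1=2h^{0,1}$, the holonomy group of $\nabla$ lies in $SL(n,\H)$.
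Moreover, all fibers of $f$ have the same volume with respect to a parallel
volume form on $\cF$.
\end{theorem}

\noindent{\bf Proof:}
Choose a volume form $\mu$ on $M$ and write $\nabla\mu=a\otimes\mu$. The
form $da$ is a curvature form of $\nabla$, so $a\in\cE$. By
Corollary \ref{sGG} we can rescale $\mu$ so that $a=f^*a_0$, where $a_0$ is
a constant form on $T$. View $a_0$ as a linear function on $\H^m$. Then
$e^{-a_0}\mu$ is parallel on $\hat M$.

Dividing by a constant volume form of the base, we obtain a parallel volume
form $\nu$ on $\cF$ over $\hat M$. An element $\gamma\in\Gamma$ multiplies
it by $e^{-a_0(\gamma)}$. Up to a constant, $\nu=\phi\wedge\bar\phi$ with
$\phi$ as in Proposition \ref{periods}. Therefore
\[
V(x)=\int_{F_x}\nu
\]
is a positive polynomial satisfying $V(x+\gamma)=e^{-a_0(\gamma)}V(x)$.
Comparing the terms of highest degree gives $a_0(\gamma)=0$ for all
$\gamma$. Hence $a=0$. Now $V$ is a periodic polynomial, so it is constant.
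$\blacksquare$

\section{Hypercomplex $\ddb$-manifolds with large $b_1$}

We use two facts from \cite{DGMS}. First, a compact complex manifold
satisfies the $\ddb$-lemma if and only if its Fr\"olicher spectral sequence
degenerates at $E_1$ and the Hodge filtration defines pure Hodge structures
on its cohomology. Second, such a manifold is formal. The first fact
implies $b_1=2h^{0,1}$.

\subsection{Existence of a hyperk\"ahler metric}

\begin{theorem}\label{HK}
If $(M,I)$ satisfies the $\ddb$-lemma and $b_1\geq 4n-4$, then $(M,I,J,K)$
is hyperk\"ahler.
\end{theorem}

\noindent{\bf Proof:}
By Corollary \ref{sGG} we may assume that $b_1=4n-4$, that is, $r=1$. By
Theorem \ref{SL}, the holonomy of $\cF$ lies in $SL(1,\H)=Sp(1)$. Thus
$\cF$ has a parallel quaternionic Hermitian metric $g$, with parallel forms
$\omega_I,\omega_J,\omega_K$. The fibers of $f$ are hyperk\"ahler, so they
are K3 surfaces or flat tori. We orient them so that the forms $\omega_L$
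are self-dual. Our first goal is to lift the constant vector fields of $T$
to fields which are parallel along the fibers.

\step1
Fix a fiber $F$ and a constant vector field $w$ on $T$. For a lift $X$ of
$w$ along $F$, the formula $C(Y)=\nabla_YX$ defines an endomorphism $C$ of
$TF$. Put $\dv C=\sum_i(\nabla_{e_i}C)(e_i)$, where $(e_i)$ is an
orthonormal frame. This vector field is $L^2$-orthogonal to the parallel
ones. Solving a Laplace equation, we can therefore add a vertical field to
$X$ so that $\dv C=0$.

The curvature $R$ of $\nabla$ is invariant. Hence, for $L=I,J,K$,
\[
\dv(CL)=\tfrac12\sum_iR(e_i,Le_i)X=0 .
\]
It follows that $\dv(pCq)=0$ for all $p,q\in\H$.

Decompose $C$ as
\[
C=\sum_{q\in\{1,I,J,K\}}q\,(c_q+\alpha_q).
\]
Here the $c_q$ are functions, and the $\alpha_q$ are skew-symmetric
$\H$-linear endomorphisms, that is, anti-self-dual 2-forms. Each
$c_q+\alpha_q$ is a linear combination of terms $pCp'$ with $p,p'\in\H$, so
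it has zero divergence. Exact and coexact 1-forms are orthogonal, hence
$dc_q=0$.

The field $q^{-1}X$ lifts $q^{-1}w$, and its covariant derivative
$q^{-1}C$ has trace $4c_q$. So the derivative of the volume of the fibers
along $q^{-1}w$ equals $4c_q\operatorname{Vol}(F)$. By Theorem \ref{SL},
all $c_q$ vanish.

\step2
The forms $\omega_L$ are parallel and $\nabla$ is torsion-free. Therefore,
on $F$,
\[
\Lie_X\omega_L=\omega_L(C\cdot,\cdot)+\omega_L(\cdot,C\cdot)
=-2g(\alpha_L\cdot,\cdot),\qquad L=I,J,K .
\]
This anti-self-dual form represents the derivative $\partial_w[\omega_L]$
of the class $[\omega_L]\in H^2(F,\R)$.

Apply Proposition \ref{periods} to $\omega_J+\sqrt{-1}\,\omega_K$ and its
cyclic permutations. It shows that each $[\omega_L]$ is a harmonic function
on $\H^m$. Its intersection square is twice the volume of the fiber, hence
is constant. For any orthonormal basis $(w_k)$ of $\H^m$, with lifts $X_k$
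as in Step 1, we get
\[
0=\tfrac12\sum_k\partial_{w_k}^2\bigl([\omega_L]^2\bigr)
=\sum_k\bigl(\partial_{w_k}[\omega_L]\bigr)^2
=-\sum_k\|\Lie_{X_k}\omega_L\|^2_{L^2(F)} .
\]
Thus $\alpha_I=\alpha_J=\alpha_K=0$ for every $w$. The same conclusion for
the lift $IX$ of $Iw$ gives $\alpha_1=0$. We have proved that $C=0$.

The Laplacians of Step 1 have kernels of constant dimension, so the lifts
can be chosen to depend smoothly on the fiber and linearly on $w$. They
span an Ehresmann connection $\mathcal D$ on $M\to T$. Its parallel
transport preserves $\omega_I,\omega_J,\omega_K$.

\step3
Suppose that the fibers are K3 surfaces. Then a lift with $C=0$ is unique,
so $\mathcal D$ is $\H$-invariant. The bracket of two lifts is vertical and
preserves the forms $\omega_L$. It is therefore a Killing field on each
fiber, and it vanishes.

Extend each $\omega_L$ by zero on $\mathcal D$. The extension is closed,
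since $\mathcal D$ is integrable and preserves $\omega_L$. Adding the
pullbacks of the K\"ahler forms of $T$, we obtain a quaternionic Hermitian
metric on $M$ whose three Hermitian forms are closed. It is hyperk\"ahler.

\step4
Suppose that the fibers are tori. The automorphism group of a hyperk\"ahler
4-torus is an extension of a finite group $G\subset Sp(1)$ by the
translations. So $\mathcal D$ defines a homomorphism
$\rho:\pi_1(T)\to G$.

If $\rho$ is trivial, $M$ is a principal torus bundle over a torus, hence a
nilmanifold (\cite{PS}). A formal nilmanifold is a torus (\cite{Hasegawa}).
This contradicts $b_1=4n-4$.

If $\rho$ is non-trivial, it has no non-zero fixed vector in $\R^4$, and
$H^2(T,\R^4_\rho)=0$. The curvature of $\mathcal D$ is a closed 2-form with
values in $\R^4_\rho$, so it is exact. Pass to the finite cover $M'\to T'$
defined by $\ker\rho$. It is a principal torus bundle with zero real Chern
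class, hence $b_1(M')=4n$. The periods of its fibers are constant, so
$R^1f_*\cO_{M'}$ is trivial of rank 2. The Leray spectral sequence gives
$h^{0,1}(M')\leq 2n$.

By Theorem \ref{count} and Corollary \ref{sGG}, $M'$ is a hyperk\"ahler
torus. Thus the holonomy of $\nabla$ on $M$ is finite, and it preserves a
metric. $\blacksquare$

\subsection{The bound is optimal}

The following solvmanifolds are quaternionic versions of the non-K\"ahler
examples with Hodge decomposition studied by Kasuya (\cite{Kasuya}).

\begin{example}\label{sol}
Let $n\geq3$, and let $A\in SL(2,\Z)$ have eigenvalues $\lambda^{\pm1}$
with $\lambda>1$. Let $B=\H^{n-2}/\Z^{4n-8}$, and let $x_0$ be the first
real coordinate on $\H^{n-2}$. Define $M$ as the quotient of
$\H^{n-2}\times(\R^2\otimes\H)$ by the affine maps
\[
(x,y)\longmapsto(x+\gamma,\;A^{x_0(\gamma)}y+\delta),\qquad
\gamma\in\Z^{4n-8},\quad\delta\in\Z^2\otimes\Z^4 .
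\]
This is a compact hypercomplex manifold with $b_1=4n-8$. Its Obata holonomy
is generated by $A$, so it is not hyperk\"ahler. We claim that $(M,L)$
satisfies the $\ddb$-lemma for all but countably many $L$.

Let $\pi:M\to B$ be the projection, and $\chi$ the flat line bundle on $B$
with monodromy $\lambda^{x_0(\gamma)}$. For $j\neq0$, the bundle $\chi^j$
has no cohomology on $(B,L)$ unless it is holomorphically trivial. This
happens only if $j\log\lambda\cdot(dx_0)L\in 2\pi H^1(B,\Z)$, which excludes
countably many $L$. Fix any other $L$.

The bundles $\Omega^p_M$ are pullbacks of direct sums of powers of $\chi$,
and the sheaves $R^q\pi_*\cO_M$ are direct sums of powers of $\chi$. Only
the terms with $j=0$ contribute to the Leray spectral sequence. Hence
$h^{p,q}(M,L)\leq\dim\mathcal A^{p,q}$, where $\mathcal A^{p,q}$ is the
space of $A$-invariant $(p,q)$-forms on $\H^n$ with constant coefficients.

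These forms descend to closed forms on $M$. Since $\det A=1$, the wedge
product pairing on $\mathcal A=\bigoplus\mathcal A^{p,q}$ is
non-degenerate, so $\mathcal A$ injects into $H^*(M,\C)$. Together with the
Fr\"olicher inequality, this gives
\[
\sum h^{p,q}\leq\dim\mathcal A\leq\sum b_k\leq\sum h^{p,q}.
\]
Therefore the spectral sequence degenerates, and
$H^k(M,\C)=\bigoplus_{p+q=k}\mathcal A^{p,q}$ is a Hodge decomposition
inducing the Hodge filtration. The claim follows.
\end{example}

\section{Twistor spaces and the $\ddb$-lemma}

The argument of this section starts with an arbitrary compact quaternionic
manifold $N$ of real dimension $4n$; for $n=1$ this means an anti-self-dual
4-manifold. Its twistor space $Z$ is a complex manifold and an $S^2$-bundle
over $N$. The fibers are rational curves with normal bundle
$\cO(1)^{2n}$, and the fiberwise antipodal map $\tau$ is antiholomorphic
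(\cite{Salamon:quat}). For quaternion-K\"ahler manifolds of positive scalar
curvature, the conclusion of the next theorem is due to Salamon
(\cite{Salamon:QK}).

\begin{theorem}\label{tate}
If $Z$ satisfies the $\ddb$-lemma, then $H^{p,q}(Z)=0$ for $p\neq q$. In
particular, all odd Betti numbers of $N$ vanish.
\end{theorem}

\noindent{\bf Proof:}
The class $h=c_1(Z)$ has type $(1,1)$ and degree $2n+2$ on the fibers. By
the Leray--Hirsch theorem,
\[
H^k(Z,\C)=H^k(N,\C)\oplus h\cdot H^{k-2}(N,\C).
\]
Since $\tau^*h=-h$, the summands are the $+1$ and $-1$ eigenspaces of
$\tau^*$. By induction on $k$, the second summand has type $(k/2,k/2)$, and
it is zero if $k$ is odd.

Let $c\in H^{p,q}(Z)$ with $p+q=k$ and $p\neq q$. As $\tau$ is
antiholomorphic, $\tau^*c\in H^{q,p}(Z)$. The class $c-\tau^*c$ lies in the
second summand and has no component of type $(k/2,k/2)$. Hence it vanishes,
and so does $c$. $\blacksquare$

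\begin{corollary}\label{twistor}
The twistor space $Z=M\times\C P^1$ of a compact hypercomplex manifold does
not satisfy the $\ddb$-lemma.
\end{corollary}

\noindent{\bf Proof:}
Assume that it does. Take $a\in\cE$ and pull it back to $Z$. There $da$ has
type $(1,1)$. Since $H^{0,1}(Z)=0$, we have $a^{0,1}=\bar\partial u$. The
function $u$ is holomorphic on each curve $\{x\}\times\C P^1$, so it comes
from $M$. Then $a-du$ has type $(1,0)$ for both $I$ and $-I$, and $a=du$.

Apply this to the form $a$ defined by $\nabla\mu=a\otimes\mu$. We find that
$M$ has a parallel volume form, and hence a non-zero parallel form $\Phi$
of type $(2n,0)$ for $I$. This form is closed. By Theorem \ref{tate}, the
pullback of $\bar\Phi$ to $Z$ is cohomologous to a closed $(n,n)$-form.
Restricting to the fiber $(M,I)\subset Z$, we obtain
$\int_M\Phi\wedge\bar\Phi=0$, which is impossible. $\blacksquare$

\end{document}
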